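\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\St}{St}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\sx}{{\mathsf x}}
\newcommand{\sy}{{\mathsf y}}
\newcommand{\sz}{{\mathsf z}}
\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\xra}{\xrightarrow}
\newcommand{\td}[1]{\langle #1\rangle}
\renewcommand{\to}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
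\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[Coherently oriented Snaith constructions]
{Coherently oriented Snaith constructions have height at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Snaith construction is the $E_\infty$-ring spectrum obtained from the suspension spectrum of a connected infinite loop space by inverting a homotopy class. We prove that every Snaith construction with an $E_\infty$ complex orientation is $K$-local, and so has chromatic height at most one. An $H_\infty$-morphism from $MU\td{2m}$, for any $m$, is enough. This answers a question of Hahn and Yuan about Snaith's model of periodic complex bordism, and a question of Chatham, Hahn and Yuan about the ring spectra they build from Wilson spaces. The obstruction lies in the geometric fixed points of power operations for the non-cyclic group $C_p\times C_p$.
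\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Snaith \cite{snaith79, snaith81} discovered that two of the basic complex oriented ring spectra arise from suspension spectra by inverting a single homotopy class. With the notation $\mS[X]=\Sigma^\infty_+X$, there are equivalences of homotopy ring spectra
\[ \mS[\mC P^\infty][\beta^{-1}]\ \simeq\ KU \text{\qquad and\qquad} \mS[BU][\beta^{-1}]\ \simeq\ MUP\ ,\]
where $\beta$ is the Bott class. The recipe applies to every connected infinite loop space $X$ and every homogeneous class $b\in\pi_*(\mS[X])$, and it always produces an $E_\infty$-ring spectrum. Following \cite{chy}, we call $\mS[X][b^{-1}]$ a {\em Snaith construction}.

The spectrum $KU$ has an {\em $E_\infty$-orientation}, i.e., it receives an $E_\infty$-morphism from $MU$, see \cite{joachim}. Hahn and Yuan showed that Snaith's multiplication on $MUP$ differs from that of the Thom spectrum, and they asked whether $\mS[BU][\beta^{-1}]$ nevertheless has an $E_\infty$-orientation \cite[Question 4]{hahn-yuan}. Chatham, Hahn and Yuan then found Snaith constructions of every finite height. Their $p$-local ring spectrum $R_{h-1}$ is obtained by inverting the bottom cell of a space in the $\Omega$-spectrum of $BP\td{h-1}$; it is even and Landweber exact of height $h$, and $R_0=KU_{(p)}$. They asked whether the $R_{h-1}$ have $E_\infty$-orientations \cite[Open Question 4]{chy}.

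In this paper we answer both questions through a statement about all Snaith constructions. We write $MU\td{2m}$ for the Thom spectrum over $BU\td{2m}=\Omega^\infty\Sigma^{2m}ku$, so that $MU\td{2}=MU$, and we include $K(\infty)=H\mF_p$ among the Morava $K$-theories at $p$. The following is Theorem \ref{thm:main} below.

\medskip\noindent
{\bf Theorem A.}
{\em Let $R$ be the $p$-localization of a Snaith construction. Suppose that there is an $H_\infty$-morphism $MU\td{2m}\to R$ for some $m\geq 1$. Then $K(n)_*(R)=0$ for all $2\leq n\leq\infty$, and $R$ is $KU$-local.}
\medskip

There is no finiteness or evenness hypothesis on $X$, and $b$ need not come from an unstable homotopy class. The example of $KU$ shows that the bound on the height is optimal. The spectra $MSO$, $MSpin$, $MString$ and $tmf$ receive $E_\infty$-morphisms from $MU\td{6}$, the last one by \cite{ahr}, so each of them can replace $MU\td{2m}$ in the theorem. In particular, the $E_\infty$-ring spectrum $TMF$ is not a Snaith construction, even locally at a prime. The answers to the two questions, with a quantitative supplement, are proved in Section \ref{sec:examples}.

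\medskip\noindent
{\bf Theorem B.}
{\em Let $p$ be a prime.
\begin{enumerate}[\em (i)]
\item There is no $H_\infty$-morphism, and no $E_{2p^2+1}$-morphism, from $MU$ to the $p$-completion of $\mS[BU][\beta^{-1}]$. In particular, $\mS[BU][\beta^{-1}]$ has no $E_9$-orientation.
\item The ring spectrum $R_{h-1}$ has an $E_\infty$-orientation if and only if $h=1$.
\end{enumerate}}
\medskip

At infinite height we can invert arbitrarily many classes, and we can complete at $p$. This is Theorem \ref{thm:infinite}.

\medskip\noindent
{\bf Theorem C.}
{\em Let $X$ be a connected infinite loop space, and let $R$ be the localization of $\mS[X]$ by any set of homogeneous homotopy classes. If there is an $H_\infty$-morphism $MU\td{2m}\to R^\wedge_p$, then $H_*(R;\mF_p)=0$.}
\medskip

So no other choice of connected infinite loop space, or of classes to invert, yields the Thom spectrum $MUP$ with its $E_\infty$-structure. We leave two refinements open. Our argument at finite heights does not apply to the $p$-completion of $R_{h-1}$. And $\mS[BU][\beta^{-1}]$ has an $E_6$-orientation by a theorem of Quinn and Zhu \cite{quinn-zhu}; we do not decide the cases $E_7$ and $E_8$.

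The strategy of the proofs comes from Schwede's global equivariant version of Snaith's theorem on $KU$ \cite{schwede:localization}. He controls a localization of $\Sigma^\infty_+B_{\rm gl}U(1)$ through the geometric fixed points of power operations, and he identifies such operations with the effect of power maps of the space. His decisive step shows that the geometric fixed points of the localization vanish at all non-cyclic groups; for $G=C_p\times C_p$ this rests on an identity among characters. We carry these ideas over to Borel cohomology and to arbitrary $X$. Our identity among characters says that the virtual $G$-set
\[ \kappa\ =\ [G]+p-\sum_{i=0}^p\,[G/K_i] \]
is zero in the representation ring, where $K_0,\dots,K_p$ are the subgroups of order $p$. It imposes a linear relation on the power operations of certain rational generators of $\pi_*(MU\td{2m})$.

Now suppose that an oriented Snaith construction maps to a Lubin--Tate spectrum of height two. The Burnside ring of $G$ acts on this morphism and spreads it out to a family. The image of each generator becomes a rational function on the Burnside ring, and the linear relation becomes a functional equation. We show that the equation forces the function to be homogeneous of degree one. Hence a nontrivial power of a Hirzebruch characteristic class is again the Hirzebruch class of an orientation, which is impossible. At infinite height we use $\kappa$ to show that the image of $H_*(MU\td{2m};\mF_p)$ has no poles. A pole would have to distribute a multiplicity $p^2$ evenly over the $p+1$ subgroups $K_i$.
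\medskip

{\bf History and related results.}
Testing orientations against power operations goes back to Ando \cite{ando}; Hopkins and Lawson \cite{hopkins-lawson} developed his condition into an obstruction theory. Johnson and Noel \cite{johnson-noel}, and Carmeli and Luecke \cite{carmeli-luecke2}, used power operations to exclude $p$-typical orientations. The closest predecessor of Theorem B is the result of Hahn and Yuan \cite{hahn-yuan} that there is no $E_5$-morphism from $\mS[BU][\beta^{-1}]$ to $MUP$. Carmeli and Luecke \cite{carmeli-luecke} showed that both of these ring spectra admit $E_\infty$-morphisms to $MU^{tS^1}$. These two results concern morphisms out of Snaith's spectrum. For morphisms into it, and into $R_{h-1}$, the best previous result known to us is that of Quinn and Zhu \cite{quinn-zhu}: every even $E_\infty$-ring spectrum has an $E_4$-orientation, and every even and 2-periodic one has an $E_6$-orientation.

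Several of our ingredients have earlier sources. Proposition \ref{prop:diagonal} is the Borel analog of a calculation in \cite[Section 2]{schwede:localization}, and a version of the description of the Tate diagonal on suspension spectra in \cite{nikolaus-scholze}. The generators in Construction \ref{con:generators} are those used by Ando, Hopkins and Rezk \cite{ahr}. Proposition \ref{prop:hecke} extends to families the Hecke relation that they obtain from Rezk's logarithm \cite{rezk}.
\medskip

{\bf Conventions.}
We fix a prime $p$ and an integer $m\geq1$, and we keep the notation $G$, $K_i$ and $\kappa$ from above; $[G]$ is the class of the free orbit. We abbreviate
\[ \sy=\Sigma^{2m}ku\ ,\qquad Y=\Omega^\infty\sy=BU\td{2m}\ ,\qquad M=MU\td{2m}\ .\]
Cohomology of spaces is unreduced. An {\em $H_\infty$-morphism} between $E_\infty$-ring spectra is a morphism of spectra that commutes up to homotopy with the structure maps from all extended powers \cite{bmms}. We use the adjunction between $\sx\mapsto\mS[\Omega^\infty\sx]$, for connective spectra $\sx$, and the spectrum of units $gl_1$, see \cite{abghr}. Numbered references to \cite{chy} and \cite{hahn-yuan} are to the arXiv versions.

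\section{Power operations on suspension spectra}

In this section we calculate the power operations on the homotopy groups of $\mS[X]$, up to classes that vanish in geometric fixed points. The answer, in Proposition \ref{prop:diagonal}, is given by an action of the Burnside ring.

\begin{construction}[Power maps]
Let $\Gamma$ be a finite group with Burnside ring $\mA(\Gamma)$. We write $|a|\in\mZ$ for the cardinality of a virtual $\Gamma$-set $a$. Sending a finite $\Gamma$-set $T$ to the transfer of $1$ along the covering $E\Gamma\times_\Gamma T\to B\Gamma$ defines a ring homomorphism from $\mA(\Gamma)$ to the stable cohomotopy ring $\mS^0(B\Gamma)$. So for every spectrum $\sx$ and every space $W$, the group $\sx^*(B\Gamma\times W)$ is an $\mA(\Gamma)$-module. This structure is natural in $\sx$, and for maps over $B\Gamma$.

The {\em power map} of an infinite loop space $X=\Omega^\infty\sx$ is the composite
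\[ \lambda_T\ :\ B\Gamma\times X\ \xra{\text{diagonal}}\ E\Gamma\times_\Gamma X^T\ \xra{\text{multiply}}\ X\ .\]
The Kahn--Priddy description of the transfer \cite[Chapter 4]{adams} says that $\lambda_T$ is the transfer of the projection $(E\Gamma\times_\Gamma T)\times X\to X$. By the projection formula,
\begin{equation}\label{eq:power_map}
\lambda_T\ =\ [T]\cdot\pr_X \text{\quad in\quad} \sx^0(B\Gamma\times X)\ .
\end{equation}
For $g\in\pi_d(\mS[X])$, we write $\lambda_T(g)\in\mS[X]^{-d}(B\Gamma)$ for the composite of $B\Gamma_+\sm g$ with $\Sigma^\infty_+\lambda_T$. For $d\geq1$, the map $X\to\Omega^\infty\mS[X]$ induces natural homomorphisms
\[ \sigma\colon\pi_d(X)\to\pi_d(\mS[X]) \text{\quad and\quad}
\sigma\colon\sx^{-d}(B\Gamma)=\pi_d(\map(B\Gamma,X))\to\mS[X]^{-d}(B\Gamma)\ .\]
Relation \eqref{eq:power_map} implies that for all $\gamma\in\pi_d(X)$,
\begin{equation}\label{eq:unstable}
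\lambda_T(\sigma(\gamma))\ =\ \sigma([T]\cdot\gamma)\ .
\end{equation}
\end{construction}

\begin{prop}\label{prop:brauer}
For every space $W$, the element $\kappa\in\mA(G)$ annihilates $\sy^*(BG\times W)$.
\end{prop}
\begin{proof}
The representation $\mC[G/K_i]$ is the sum of the characters that are trivial on $K_i$. Every nontrivial character of $G$ is trivial on exactly one $K_i$. So the sum of the $p+1$ representations $\mC[G/K_i]$ is $\mC[G]\oplus\mC^p$. The image of $[T]$ in $ku^0(BG)=KU^0(BG)$ is the class of $\mC[T]$, so the image of $\kappa$ is zero. Since $\sy$ is a $ku$-module, the claim follows.
\end{proof}

\begin{construction}[Diagonal power operations]
Let $B$ be an $E_\infty$-ring spectrum and $T$ a finite $\Gamma$-set. We write $D_T(B)=(B^{\sm T})_{h\Gamma}$. For $v\in\pi_d(B)$ with $d$ even and non-negative, we define $\Lambda_T(v)\in B^{-d}(B\Gamma)$ as the composite
\[ B\Gamma_+\sm S^d\ \xra{\text{diagonal}}\ D_T(S^d)\ \xra{D_T(v)}\ D_T(B)\ \xra{\text{multiply}}\ B\ .\]
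The operation $\Lambda_T$ is multiplicative and natural for $H_\infty$-morphisms. If $T$ is transitive, it is additive modulo transfers from proper subgroups, compare \cite[Chapters II and VIII]{bmms}. If $T$ is a point, then $\Lambda_T(v)=v$.

We call a class in $B^*(B\Gamma)$ {\em negligible} if its pullback to the Thom spectrum $B\Gamma^{-V}$ is zero for some unitary representation $V$ with $V^\Gamma=0$. The negligible classes form the kernel of the geometric fixed point homomorphism of the Borel $\Gamma$-spectrum associated with $B$.
\end{construction}

\begin{prop}\label{prop:diagonal}
Let $X$ be an infinite loop space, $T$ a transitive $\Gamma$-set, and $g\in\pi_d(\mS[X])$ a class of even degree. Then $\Lambda_T(g)-\lambda_T(g)$ is negligible.
\end{prop}
\begin{proof}
We represent $g$ by a map of spaces $g'\colon S^{2k}\sm S^d\to S^{2k}\sm X_+$. The maps $g'$ and $(g')^{\sm T}$ commute with the diagonals
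\[ S^{2k}\sm S^d\to (S^{2k})^{\sm T}\sm(S^d)^{\sm T} \text{\quad and\quad}
S^{2k}\sm X_+\to (S^{2k})^{\sm T}\sm X^T_+\ .\]
We have $(S^{2k})^{\sm T}=S^{2k}\sm S^V$, where $V$ consists of $k$ copies of the reduced complex permutation representation of $T$. The diagonal of $S^{2k}$ is induced by the inclusion $S^0\to S^V$, and $V^\Gamma=0$ because $T$ is transitive. We desuspend by $S^{2k}\sm S^V$. This shows that the two equivariant morphisms $g^{\sm T}\circ\text{diag}$ and $\text{diag}\circ g$ from $S^d$ to $\Sigma^\infty_+X^T$ agree after precomposition with $S^{-V}\sm S^d\to S^d$. Passing to homotopy orbits and composing with the multiplication gives the claim.
\end{proof}

\section{Geometric fixed points at height two}

In this section and the next, $E$ is a Lubin--Tate spectrum of height two over a perfect field $\Bbbk$ of characteristic $p$. We introduce rational generators of $\pi_*(M)$ and prove two facts about their images under orientations. Their power operations satisfy a linear relation (Proposition \ref{prop:hecke}), and they cannot all be rescaled by the same integer (Proposition \ref{prop:no_scaling}).

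We choose a unit of degree 2 in $\pi_*(E)$ and use it to identify every $\pi_{2k}(E)$ with $E_0=W(\Bbbk)[[u_1]]$. We also choose a complex orientation of the homotopy ring spectrum $E$, with coordinate $t\in E^0(\mC P^\infty)$.

\begin{construction}[The homomorphism $\Phi$]\label{con:Phi}
We recall a ring of level structures from \cite[Sections 5 and 6]{hkr}. The ring $E^*(BG)$ is even, and
\[ E^0(BG)\ =\ E_0[[t_1,t_2]]/([p](t_1),[p](t_2))\ .\]
The series $[p](t)$ is a unit multiple of a separable monic polynomial of degree $p^2$. Let $L$ be an algebraic closure of the fraction field of $E_0$, and let $\Dc\subset L$ be the finite $E_0$-algebra generated by the roots of this polynomial. Under formal addition, the roots form a group isomorphic to $C_p\times C_p$. A basis of this group defines an $E_0$-algebra homomorphism
\[ \Phi\ :\ E^*(BG)\ \to\ \Dc\ ,\]
which sends the chosen unit of degree 2 to $1$. It maps the Euler classes $e(\chi)$ of the characters of $G$ bijectively to the roots. Inspecting the linear coefficient of $[p](t)$ gives
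\begin{equation}\label{eq:euler}
\prod_{\chi\neq1}\Phi(e(\chi))\ \in\ p\cdot E_0^\times\ .
\end{equation}
Every negligible class in $E^*(BG)$ is annihilated by a product of Euler classes of nontrivial characters, and so is every transfer from a proper subgroup. Hence $\Phi$ sends all these classes to zero.

A morphism of homotopy ring spectra $\omega\colon B\to E^{BG}$ induces a ring homomorphism
\[ \Phi_\omega\ :\ B^*(BG)\ \xra{\ \omega_*\ }\ E^*(BG\times BG)\ \xra{\text{diag}^*}\ E^*(BG)\ \xra{\ \Phi\ }\ \Dc\ .\]
By means of the Thom diagonal, the composite of the first two maps is defined compatibly on the cohomology of $BG^{-V}$. So it preserves negligible classes, and $\Phi_\omega$ annihilates them.
\end{construction}

For $k\geq0$, the free orbit $G$ gives rise to an additive map
\[ \varphi\ =\ \Phi\circ\Lambda_G\ :\ \pi_{2k}(E)\ \to\ \Dc\ .\]

\begin{prop}\label{prop:contract}
Let $v\in\pi_{2k}(E)$, for $k\geq0$.
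\begin{enumerate}[\em (i)]
\item If $v$ is a unit, then $\varphi(v)\neq0$.
\item If $k\geq1$ and $\varphi(v)=v$, then $v=0$.
\end{enumerate}
\end{prop}
\begin{proof}
The extended power $D_G(S^{2k})$ is the Thom spectrum of $k\cdot\mC[G]$. The morphism $D_G(S^{2k})\to E$ determined by $v$ is thus the product of the Thom class with some $r\in E^0(BG)$, and $r$ restricts to $v^{p^2}$ at the base point. So $\Lambda_G(v)=r\cdot\prod_{\chi\neq1}e(\chi)^k$. If $v$ is a unit, then so is $r$, and (i) follows from \eqref{eq:euler}.

For arbitrary $v$, the same formula shows that $\varphi(v)\in p^k\Dc$. Suppose that $\varphi(v)=v$ and $v\in p^jE_0$. By additivity, $v$ lies in $p^{j+k}\Dc\cap E_0$. This intersection is $p^{j+k}E_0$, because $\Dc$ is integral over the normal domain $E_0$. So for $k\geq1$, the element $v$ is divisible by all powers of $p$, and hence zero.
\end{proof}

\begin{construction}[Rational generators]\label{con:generators}
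Let $\sz$ be the fiber of the $J$-homomorphism $\sy\to bsl_1(\mS)$, so that there is a fiber sequence
\[ sl_1(\mS)\ \to\ \sz\ \xra{\ q\ }\ \sy\ .\]
The space $Z=\Omega^\infty\sz$ is connected, and $q$ is a rational equivalence. The spherical fibration over $Z$ is trivialized as an infinite loop map. So $q$ induces an $E_\infty$-morphism of Thom spectra $\iota\colon\mS[Z]\to M$. For $k\geq1$ and $\gamma\in\pi_{2k}(Z)$, we set
\[ c(\gamma)\ =\ \iota_*(\sigma(\gamma))\ \in\ \pi_{2k}(M)\ .\]
The Thom isomorphism $\pi_*(M)\tensor\mQ\cong H_*(Y;\mQ)$ takes $c(\gamma)$ to the Hurewicz image of $q_*(\gamma)$. These Hurewicz images are primitive, and they generate the algebra $H_*(Y;\mQ)$.
\end{construction}

\begin{prop}\label{prop:hecke}
For every morphism of homotopy ring spectra $\omega\colon M\to E^{BG}$, and each of the classes $c=c(\gamma)$,
\[ \Phi_\omega(\Lambda_G(c))+p\cdot\Phi_\omega(c)\ =\ \sum_{i=0}^p\Phi_\omega(\Lambda_{G/K_i}(c))\ .\]
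\end{prop}
\begin{proof}
The operations $\Lambda_T$ commute with $\iota$. So by Proposition \ref{prop:diagonal} and \eqref{eq:unstable}, the difference of the two sides is the image under $\Phi_\omega$ of
\[ \iota_*(\sigma(\kappa\cdot\gamma))\ \in\ M^{-2k}(BG)\ .\]
By Proposition \ref{prop:brauer}, the class $\kappa\cdot\gamma\in\sz^{-2k}(BG)$ lies in the kernel of $q_*$. Hence it lifts to $sl_1(\mS)^{-2k}(BG)$. The map $SL_1(\mS)\to Z\to Y$ is null, so the induced morphism of Thom spectra $\mS[SL_1(\mS)]\to M$ factors through the unit $\mS\to M$. The displayed class thus comes from $\mS^{-2k}(BG)$. By the Segal conjecture \cite{carlsson}, that group is the completion of the equivariant stem $\pi^G_{2k}(\mS)$ at the augmentation ideal, so it is finite for $k\geq1$. Since $\Dc$ is torsion-free, the claim follows.
\end{proof}

\begin{prop}\label{prop:no_scaling}
Let $\psi,\psi'\colon M\to E$ be morphisms of homotopy ring spectra. Let $n$ be an integer such that $\psi'_*(c(\gamma))=n\cdot\psi_*(c(\gamma))$ for all $k\geq1$ and all $\gamma\in\pi_{2k}(Z)$. Then $n=1$.
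\end{prop}
\begin{proof}
Let $\theta(\psi)\in E_\mQ^0(Y)^\times$ be the Hirzebruch class of $\psi$, i.e., the ratio of the Thom class $\psi$ and the Thom class in ordinary rational cohomology. Elements of $E^0_\mQ(Y)$ correspond to graded linear maps $H_*(Y;\mQ)\to\pi_*(E)\tensor\mQ$, and the cup product corresponds to convolution. The class $\theta(\psi)$ corresponds to the ring homomorphism obtained from $\psi_*$ by the Thom isomorphism. A convolution of ring homomorphisms is a ring homomorphism, and on primitive elements convolution is addition. So the hypothesis says that $\theta(\psi')=\theta(\psi)^n$.

Let $\psi_t\colon M\to MU\to E$ be the orientation defined by the coordinate $t$. Any two Thom classes in $E^0(M)$ differ by a unit of $E^0(Y)$. So $\theta(\psi)$, $\theta(\psi')$ and $\theta(\psi_t)$ agree modulo the image of $E^0(Y)^\times$. Hence $\theta(\psi_t)^N$ lies in this image, for $N=|n-1|$.

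We pull back along the map $(\mC P^\infty)^m\to Y$ given by the product of $m$ orientation classes in $ku^2(\mC P^\infty)$. It lifts the virtual bundle $(\Lc_1-1)\cdots(\Lc_m-1)$. On a line bundle, the Hirzebruch class of $t$ is the inverse of $\ell(t)=\log(t)/t$, where $\log$ is the logarithm of the formal group law. For $I\subseteq\{1,\dots,m\}$, let $t_I$ be the formal sum of the $t_i$ with $i\in I$. We obtain a unit $u\in E_0[[t_1,\dots,t_m]]$ such that
\begin{equation}\label{eq:cube}
\prod_{|I|\text{ even}}\ell(t_I)^N\ =\ u\cdot\prod_{|I|\text{ odd}}\ell(t_I)^N\ .
\end{equation}
We specialize along $E_0\to W(\Bbbk)$, $u_1\mapsto0$. Then $\ell$ converges on the maximal ideal of the ring of integers of every finite extension of $W(\Bbbk)[1/p]$, and its zeros are the non-zero torsion points of the formal group. We substitute a non-zero torsion point for $t_1$, and one and the same point of infinite order for $t_2,\dots,t_m$. Then $t_I$ is a non-zero torsion point only for $I=\{1\}$. If $N>0$, the right side of \eqref{eq:cube} vanishes and the left side does not. So $N=0$.
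\end{proof}

\section{Vanishing at finite heights}

In this section we prove Theorem A for finite $n$. We begin by solving the functional equation that will arise from Proposition \ref{prop:hecke}. We view $\mA(G)\tensor L$ as an affine space over $L$. Multiplication by a transitive $G$-set $T$ maps the line $L\cdot[G]$ onto itself. So if a rational function $F$ is regular at the point $[G]$, then $a\mapsto F(a\cdot[T])$ is again a well-defined rational function.

\begin{prop}\label{prop:functional}
Let $F$ be a rational function on $\mA(G)\tensor L$ that is regular at $[G]$ and satisfies
\begin{equation}\label{eq:functional}
F(a\cdot[G])+p\cdot F(a)\ =\ \sum_{i=0}^pF(a\cdot[G/K_i])\ .
\end{equation}
Then there is a constant $\alpha\in L$ such that $F-\alpha$ is homogeneous of degree one.
\end{prop}
\begin{proof}
The elements $\varepsilon=[G]/p^2$ and $\varepsilon_i=[G/K_i]/p$ are idempotent. They satisfy $\varepsilon\cdot a=|a|\cdot\varepsilon$ for all $a$, and $\varepsilon_i\varepsilon_j=\varepsilon$ for $i\neq j$. Let $\Oc$ be the ring of rational functions that are regular at the generic point of the line $L\cdot\varepsilon$. Precomposition with multiplication by $\varepsilon$, $\varepsilon_i$ and $p$ defines commuting linear operators $r$, $r_i$ and $s$ on $\Oc$. Equation \eqref{eq:functional} reads
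\[ \Big(s^2r+p-s\sum_{i=0}^p r_i\Big)F\ =\ 0\ .\]
The operators $r$, $r_i-r$ for $0\leq i\leq p$, and $r'=1-r-\sum_i(r_i-r)$ are orthogonal idempotents with sum 1. Applying each of them to the equation yields
\[ (s-1)(s-p)\,rF=0\ ,\qquad (s-p)(r_i-r)F=0\ ,\qquad p\cdot r'F=0\ .\]
The last two relations show that $(s-p)F=(s-p)rF$. This is a rational function of the single variable $|a|$. By the first relation it is invariant under multiplication of that variable by $p$, so it is constant. We write the constant as $(1-p)\alpha$. Then $s(F-\alpha)=p\cdot(F-\alpha)$. So the identity
\[ (F-\alpha)(\tau a)\ =\ \tau\cdot(F-\alpha)(a) \]
holds whenever $\tau$ is a power of $p$. Both sides are rational in $\tau$, so it holds for all $\tau\in L^\times$.
\end{proof}

We use two general results about $E_\infty$-ring spectra. By the chromatic Nullstellensatz of Burklund, Schlank and Yuan \cite{bsy}, every $E_\infty$-ring spectrum that is not $K(2)$-acyclic admits an $E_\infty$-morphism to a Lubin--Tate spectrum of height two over some algebraically closed field. And by Hahn's theorem \cite{hahn}, every $K(n)$-acyclic $E_\infty$-ring spectrum is $K(n+1)$-acyclic.

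\begin{theorem}\label{thm:finite}
Let $X=\Omega^\infty\sx$ be a connected infinite loop space, let $b\in\pi_*(\mS[X])$ be homogeneous, and set $R=\mS[X][b^{-1}]_{(p)}$. If there is an $H_\infty$-morphism $\psi\colon M\to R$, then $K(n)_*(R)=0$ for all $2\leq n<\infty$.
\end{theorem}
\begin{proof}
By Hahn's theorem it suffices to treat $n=2$. We argue by contradiction and suppose that there is an $E_\infty$-morphism $R\to E$, for some Lubin--Tate spectrum $E$ of height two. Then $b$ has even degree. We take $\sx$ to be connective, so that the restriction to $\mS[X]$ is adjoint to a morphism of spectra $f\colon\sx\to gl_1(E)$.

Step 1: A family of morphisms. For $a\in\mA(G)$, the morphism $a\cdot f\colon\sx\to gl_1(E)^{BG}$ lifts to the connective cover $gl_1(E^{BG})$. It is thus adjoint to an $E_\infty$-morphism
\[ f_a\ :\ \mS[X]\ \to\ E^{BG}\ .\]
For an integer $n$, the morphism $f_n$ factors through $E$, and we use the same name for this factorization. Evaluation at the base point of $BG$ turns $f_a$ into $f_{|a|}$.

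For $g\in\pi_*(\mS[X])$, we define
\[ \hat g(a)\ =\ \Phi((f_a)_*(g))\ \in\ L\ .\]
If $g=\sigma(\gamma)$ for some $\gamma\in\pi_*(X)$, then $(f_a)_*(g)$ is the image of $\gamma$ under $a\cdot f$, and hence additive in $a$. Such classes generate the algebra $\pi_*(\mS[X])\tensor\mQ=H_*(X;\mQ)$, see \cite[Appendix]{milnor-moore}. So every $\hat g$ is a polynomial function, which we extend to $\mA(G)\tensor L$.

By the same argument, $(f_n)_*(b)$ is a polynomial in the integer $n$ with coefficients in $E_0[1/p]$. So there is an $N\geq1$ such that $(f_n)_*(b)$ is congruent modulo $p$ to the unit $(f_1)_*(b)$ whenever $n\equiv1$ modulo $p^N$. We set
\[ \Omega\ =\ \{a\in\mA(G)\ :\ |a|\equiv1\bmod p^N\}\ .\]
For $a\in\Omega$, the class $(f_a)_*(b)\in E^*(BG)$ restricts to a unit at the base point, so it is a unit. Hence $f_a$ extends to an $E_\infty$-morphism $f_a\colon R\to E^{BG}$. As a coset of a subgroup of finite index, $\Omega$ is Zariski dense in $\mA(G)\tensor L$.

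Step 2: Power operations. We claim that
\begin{equation}\label{eq:key}
\Phi_{f_a}(\Lambda_T(g))\ =\ \hat g(a\cdot[T])
\end{equation}
for all $a\in\mA(G)$, all transitive $G$-sets $T$, and all $g\in\pi_*(\mS[X])$ of even degree. By Proposition \ref{prop:diagonal} we may replace $\Lambda_T(g)$ by $\lambda_T(g)$. The left side is then obtained from $g$ by applying first the morphism $\mS[X]\to E^{BG}$ adjoint to
\[ BG\times X\ \xra{(\pr_{BG},\,\lambda_T)}\ BG\times X\ \xra{a\cdot f_*(\pr_X)}\ GL_1(E)\ ,\]
and then $\Phi$. In the group $gl_1(E)^0(BG\times X)$, the displayed composite is $a\cdot f_*(\lambda_T)$. This equals $a\cdot[T]\cdot f_*(\pr_X)$ by \eqref{eq:power_map}. So the adjoint is $f_{a\cdot[T]}$, which proves \eqref{eq:key}.

In particular, for every integer $n\in\Omega$, Proposition \ref{prop:contract} (i) shows that
\begin{equation}\label{eq:nonzero}
\hat b(n)=(f_n)_*(b)\neq0 \text{\qquad and\qquad} \hat b(n\cdot[G])=\varphi((f_n)_*(b))\neq0\ .
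\end{equation}

Step 3: The functional equation. We fix $k\geq1$ and $\gamma\in\pi_{2k}(Z)$, and we set $c=\psi_*(c(\gamma))\in\pi_{2k}(R)$. There are classes $g$ and $b'$ in $\pi_*(\mS[X])$ with $b'\cdot c=g$ in $\pi_*(R)$, where $b'$ is a power of $b$ times an integer prime to $p$. We define
\[ F\ =\ \hat g/\widehat{b'}\ .\]
By \eqref{eq:nonzero}, this rational function is regular at $n$ and at $n\cdot[G]$, for every integer $n\in\Omega$. We apply the multiplicative map $\Phi_{f_a}\circ\Lambda_T$ to the relation $b'\cdot c=g$. Together with \eqref{eq:key}, this yields
\begin{equation}\label{eq:F_value}
F(a\cdot[T])\ =\ \Phi_{f_a}(\Lambda_T(c))\ =\ \Phi_{f_a\circ\psi}(\Lambda_T(c(\gamma)))
\end{equation}
for all $a\in\Omega$ with $\hat b(a\cdot[T])\neq0$. The second equality holds because $\psi$ is an $H_\infty$-morphism. None of the polynomials $a\mapsto\hat b(a\cdot[T])$ is zero, since $\hat b([G])\neq0$. So on a Zariski dense subset of $\Omega$, relation \eqref{eq:F_value} holds for all transitive $T$ at once. Proposition \ref{prop:hecke} for $\omega=f_a\circ\psi$ then shows that $F$ satisfies \eqref{eq:functional}.

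Step 4: The contradiction. We set $n=1+p^N$. Proposition \ref{prop:functional} shows that the function $F(na)-n\cdot F(a)$ is constant. We compare its values at $a=1$ and $a=[G]$. By \eqref{eq:F_value}, they are $v$ and $\varphi(v)$, respectively, where
\[ v\ =\ (f_n)_*(c)-n\cdot(f_1)_*(c)\ \in\ \pi_{2k}(E)\ .\]
So $v=0$ by Proposition \ref{prop:contract} (ii). The integer $n$ does not depend on $\gamma$. Hence the two orientations $f_1\circ\psi$ and $f_n\circ\psi$ satisfy the hypothesis of Proposition \ref{prop:no_scaling} with $n\neq1$, a contradiction.
\end{proof}

\section{Vanishing at infinite height}

In this section we prove Theorem C and complete the proof of Theorem A. The idempotents used in Proposition \ref{prop:functional} do not exist in characteristic $p$, so we exploit the element $\kappa$ differently, by comparing poles. From now on, homology has coefficients in $\mF_p$.

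\begin{construction}[Total Dyer--Lashof operations]
For an $E_\infty$-ring spectrum $B$, we write $\bar H(B)$ for the quotient of $H_*(B)$ by its nilradical. This is a commutative graded ring, concentrated in even degrees if $p$ is odd. Let $\Gamma=C_p^r$ be elementary abelian. Modulo nilpotent elements, $H^*(B\Gamma)$ is a polynomial ring $\mF_p[z_1,\dots,z_r]$. Its generators have degree $\epsilon$, where $\epsilon=1$ for $p=2$, and $\epsilon=2$ otherwise. By a {\em linear form} we mean a non-zero $\mF_p$-linear combination of the $z_i$.

A homogeneous class $v\in H_*(B)$ defines a map $H_*(B\Gamma)\to H_*(B)$, which sends $\xi$ to the image of $\xi\tensor v^{\tensor\Gamma}\in H_*(D_\Gamma(B))$. After dualizing and reducing modulo nilpotent elements, this map becomes a power series $P_\Gamma(v)$. The construction is multiplicative. It is also additive, because all transfers from proper subgroups vanish in $H^*(B\Gamma)$. So it induces a ring homomorphism
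\[ P_\Gamma\ :\ \bar H(B)\ \to\ \bar H(B)[[z_1,\dots,z_r]]\ .\]
The constant term of $P_\Gamma(v)$ is $v^{p^r}$. The series is invariant under $GL_r(\mF_p)$, because automorphisms of $\Gamma$ preserve the isomorphism class of the free orbit. The homomorphism $P_\Gamma$ is natural for $H_\infty$-morphisms, and it depends only on the $E_\infty$-$H\mF_p$-algebra $H\mF_p\sm B$. We abbreviate $P_{C_p}$ to $P$.

For a connected infinite loop space $X$, we write $\bar H(X)=\bar H(\mS[X])$. This is a connected Hopf algebra without nilpotent elements. It is a polynomial algebra: homogeneous elements that are linearly independent modulo decomposables are algebraically independent, by Borel's theorem \cite[Theorem 7.11]{milnor-moore} applied to finitely generated Hopf subalgebras. In particular, $\bar H(X)$ is a unique factorization domain. Dualizing the effect on homology of the power map $\lambda_T\colon B\Gamma\times X\to X$ gives a ring homomorphism
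\[ \lambda_T\ :\ \bar H(X)\ \to\ \bar H(X)[[z_1,\dots,z_r]] \]
that is compatible with the coproduct. We abbreviate $\lambda_{C_p}$ to $\lambda$.
\end{construction}

The next proposition is the homological counterpart of Proposition \ref{prop:diagonal}. For $\Gamma=C_p$, it is part of the classical construction of the Steenrod operations.

\begin{prop}\label{prop:triangular}
Let $X$ be a connected infinite loop space, and let $v\in\bar H(X)$ be homogeneous of degree $d$. Then
\[ \lambda_\Gamma(v)\ =\ e\cdot P_\Gamma(v)+\sum_j\omega_j\cdot P_\Gamma(v_j)\ ,\]
where the sum is finite, the $v_j$ are homogeneous of degree less than $d$, the $\omega_j$ are homogeneous elements of $\mF_p[z_1,\dots,z_r]$, and $e$ is a product of linear forms that depends only on $\Gamma$ and $d$.
\end{prop}
\begin{proof}
We may assume that $d$ is positive and divisible by $\epsilon$. We lift $v$ to a class $v'\in H_d(W)$, for a finite $d$-dimensional CW-complex $W$ mapping to $X$. Let $\{v_j\}$ be a homogeneous basis of $H_*(W)$, with dual basis $\{v^j\}$. The $H^*(B\Gamma)$-module
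\[ H^*(E\Gamma\times_\Gamma W^\Gamma)\ \cong\ H^*(\Gamma;H^*(W)^{\tensor\Gamma}) \]
decomposes according to the orbits of monomials in the $v^j$. The constant monomials contribute free summands, generated by the Steenrod powers $\St(v^j)$. Every other monomial has a proper stabilizer, so its summand is annihilated by the Euler class of a nontrivial character. That class is not a zero divisor in $H^*(B\Gamma\times W)$. Hence these summands are annihilated by restriction along the diagonal $\delta\colon B\Gamma\times W\to E\Gamma\times_\Gamma W^\Gamma$. Dualizing and mapping to $X$, we obtain
\[ \lambda_\Gamma(v)\ =\ \sum_j\omega_j\cdot P_\Gamma(v_j)\ ,\]
where $\omega_j$ is the slant product of $\delta^*(\St(v^j))$ with $v'$. For odd $p$, the terms with $v_j$ of odd degree are nilpotent and drop out.

If $v^j$ has degree $d$, then by Hopf's theorem it is pulled back from the generator of $H^d(S^d)$. The Steenrod power of that generator is the Thom class of $d$ copies of the real regular representation. So $\omega_j=e\cdot\td{v^j,v'}$, where $e$ is the Euler class of $d$ copies of the reduced regular representation. The terms of degree $d$ thus add up to $e\cdot P_\Gamma(v)$.
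\end{proof}

The next result says that the operations on a non-nilpotent class involve indecomposables of arbitrarily high degree. Its proof uses the antipode of $\bar H(X)$.

\begin{prop}\label{prop:escape}
Let $X$ be a connected infinite loop space, and set $A=\bar H(X)$. Let $I\subset A$ be the ideal generated by the elements of degrees $1,\dots,n$, for some $n$. Then $P(v)\notin I[[z]]$ for every non-zero homogeneous $v\in A$.
\end{prop}
\begin{proof}
For a graded vector space $C$, we write $\hat C$ for the product of its homogeneous parts. Setting $z=1$ in $P$ and $\lambda$ defines linear maps $P^\circ,\lambda^\circ\colon A\to\hat A$. The map $P^\circ$ is injective, because the lowest component of $P^\circ(w)$ is the $p$-th power of the lowest component of $w$. Proposition \ref{prop:triangular} shows that $\lambda^\circ=P^\circ\circ\tau$ for a linear endomorphism $\tau$ of $A$ that is triangular with respect to the degree, with non-zero scalars on the diagonal. So $\tau$ is bijective, and $\lambda^\circ$ is injective. It now suffices to show that the reduction $\bar\lambda\colon A\to\widehat{A/I}$ of $\lambda^\circ$ is still injective.

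Suppose not, and let $w$ be a non-zero element of the kernel whose top degree $n'$ is minimal. Its component of degree 0 vanishes. So $\Delta(w)-w\tensor1-1\tensor w$ lies in $A_{<n'}\tensor A_{<n'}$. This element is annihilated by $\bar\lambda\tensor\bar\lambda$, because $I$ is a Hopf ideal and $\lambda$ is compatible with the coproduct. Since $\bar\lambda$ is injective on $A_{<n'}$, we conclude that $w$ is primitive. We write $w=\sum_dw_d$ with $w_d$ of degree $\epsilon d$. Then all coefficients of the series
\begin{equation}\label{eq:series}
\sum_d z^d\cdot\lambda(w_d)(z)
\end{equation}
are primitive, and they lie in $I$.

We choose $k$ with $p^k-1>\max(n,n')$. Let $\Pc^{(j)}$ be the Milnor basis element of the Steenrod algebra indexed by $(0,\dots,0,j)$, with $j$ in position $k$, see \cite{milnor}. By the Cartan formula, the transposed operations assemble into a ring homomorphism
\[ \mu\ =\ \sum_j\Pc^{(j)}_*\cdot\xi^j\ :\ A\ \to\ A[\xi]\ .\]
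It is the identity in degrees up to $\max(n,n')$. The convolution of $\mu$ with the antipode is therefore a ring homomorphism that annihilates $I$. On primitive elements, this convolution is $\mu-1$. So $\mu$ fixes the coefficients of \eqref{eq:series}.

In the cohomology of $BC_p$, the total operation $\sum_j\Pc^{(j)}\xi^j$ sends $z$ to $z+\xi z^{p^k}$. Since $\lambda$ is induced by a map of spaces and $\mu(w_d)=w_d$, applying $\mu$ to the coefficients of $\lambda(w_d)(z)$ gives $\lambda(w_d)(z+\xi z^{p^k})$. The substitution $z'\mapsto z+\xi z^{p^k}$ is an injective map $A[[z,z']]\to A[\xi][[z]]$. Hence
\[ \sum_dz^d\cdot\lambda(w_d)(z')\ =\ \sum_dz^d\cdot\lambda(w_d)(z) \]
in $A[[z,z']]$. So every series $\lambda(w_d)(z')$ is constant. Its constant term is the image of the primitive class $w_d$ under the $p$-th power map of $X$, which is $p\cdot w_d=0$. Thus $\lambda^\circ(w)=0$, contradicting the injectivity of $\lambda^\circ$.
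\end{proof}

\begin{lemma}\label{lem:count}
Let $\Oc$ be a discrete valuation ring of characteristic $p$ with uniformizer $\pi$. Let $g\in\Oc[[z]]$ be a series that is not divisible by $\pi$. Let $f\in\Oc[[z_1,z_2]]$ be invariant under $GL_2(\mF_p)$, with constant term $\pi^{p^2}$. Then $f$ does not divide any product of elements of the form $\ell$ or $g(\ell)$, for linear forms $\ell$.
\end{lemma}
\begin{proof}
The regular local ring $\Oc[[z_1,z_2]]$ is a unique factorization domain. For each of the $p+1$ lines $l$ in $\mF_p\{z_1,z_2\}$, let $g_l$ be the product of the $g(\ell)$ over the non-zero $\ell\in l$. Modulo $\pi$, the series $g_l$ is a unit times a power of a generator of $l$. So the $g_l$ are pairwise coprime.

Suppose that $f$ divides a product as in the statement. The linear forms are prime elements that do not divide $f$, because $f(0,0)\neq0$. So every prime factor of $f$ divides exactly one $g_l$. Grouping the factors accordingly, we write $f=\prod_lf_l$, with $f_l$ unique up to a unit. The group $GL_2(\mF_p)$ fixes $f$, permutes the $g_l$ transitively, and preserves constant terms. So all the $f_l(0,0)$ have the same valuation. Hence $p+1$ divides $p^2$, which is absurd.
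\end{proof}

\begin{theorem}\label{thm:infinite}
Let $X$ be a connected infinite loop space, let $S$ be a set of homogeneous elements of $\pi_*(\mS[X])$, and set $R=\mS[X][S^{-1}]$. If there is an $H_\infty$-morphism $M\to R^\wedge_p$, then $H_*(R)=0$.
\end{theorem}
\begin{proof}
We suppose that $H_*(R)\neq0$. Then the elements of $S$ have non-zero images in the domain $A=\bar H(X)$, and $\bar H(R^\wedge_p)=\bar H(R)=A[S^{-1}]$ contains $A$. The Thom isomorphism comes from an equivalence $H\mF_p\sm M\simeq H\mF_p\sm\mS[Y]$ of $E_\infty$-$H\mF_p$-algebras \cite[Section 3]{antolin-barthel}. So the orientation induces a graded ring homomorphism
\[ h\ :\ \bar H(Y)\ \cong\ \bar H(M)\ \to\ A[S^{-1}] \]
that commutes with $P$ and $P_G$.

We claim that $h$ takes values in $A$. Otherwise, let $v\in\bar H(Y)$ be a homogeneous element of minimal degree $d$ such that $c=h(v)\notin A$. By \eqref{eq:power_map} and Proposition \ref{prop:brauer},
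\[ \lambda_G+p\cdot\pr_Y\ =\ \sum_{i=0}^p\lambda_{G/K_i} \text{\quad in\quad}\sy^0(BG\times Y)\ .\]
On homology, a sum of maps $BG\times Y\to Y$ induces the convolution of the corresponding homomorphisms $\bar H(Y)\to\bar H(Y)[[z_1,z_2]]$. Moreover, $\lambda_{G/K_i}(v)=\lambda(v)(\ell_i)$, where $\ell_i$ is a linear form with kernel $K_i$. We evaluate both convolutions on $v$, expand by Proposition \ref{prop:triangular}, and apply $h$. By minimality of $d$, all terms that only involve classes of degree less than $d$ end up in $A[[z_1,z_2]]$. Since $p\cdot c=0$, we obtain
\begin{equation}\label{eq:poles}
e\cdot P_G(c)-\sum_{i=0}^pe_i\cdot P(c)(\ell_i)\ \in\ A[[z_1,z_2]]\ ,
\end{equation}
where $e$ and the $e_i$ are products of linear forms.

We write $c=a/s$ for coprime homogeneous elements $a$ and $s$ of $A$. Let $\pi$ be a prime factor of $s$, of multiplicity $N\geq1$; it is homogeneous of positive degree. Clearing denominators in \eqref{eq:poles} shows that $P_G(s)$ divides $e\cdot P_G(a)\cdot\prod_iP(s)(\ell_i)$ in $A[[z_1,z_2]]$. We extend coefficients to the discrete valuation ring $\Oc=A_{(\pi)}$. If $w\in A$ is prime to $\pi$, then $P(w)$ and $P_G(w)$ become units, because their constant terms do. Hence
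\[ P_G(\pi)\quad\text{divides}\quad e\cdot\prod_{i=0}^pP(\pi)(\ell_i)^N \text{\quad in\quad}\Oc[[z_1,z_2]]\ .\]
By Proposition \ref{prop:escape}, with $n$ the degree of $\pi$, the series $P(\pi)$ is not divisible by $\pi$. This contradicts Lemma \ref{lem:count} for $f=P_G(\pi)$ and $g=P(\pi)$. So $h$ takes values in $A$.

Now let $U\in H^0(M)$ be the Thom class. We write $\Pc^j$ for the reduced powers, with $\Pc^j=Sq^{2j}$ if $p=2$. Under the map $(\mC P^\infty)^m\to Y$ from the proof of Proposition \ref{prop:no_scaling}, the characteristic class $\sum_j\Pc^j(U)/U$ pulls back to
\[ \prod_{I\subseteq\{1,\dots,m\}}(1+x_I^{p-1})^{(-1)^{m-|I|}}\ ,\qquad\text{where }x_I=\sum_{i\in I}x_i\ .\]
This is different from 1, because the polynomial for $I=\{1,\dots,m\}$ is non-constant and prime to all the others. So $\Pc^j(U)\neq0$ for some $j>0$, and there is a homogeneous class $v\in H_*(M)$ with $\Pc^j_*(v)=1$. The transposed operations preserve nilradicals, since $\sum_j\Pc^j_*\xi^j$ is a ring homomorphism. So $h(v)$ is an element of $\bar H(X)$ with $\Pc^j_*(h(v))=1$. This is impossible, because $\Pc^j$ annihilates $H^0(X)$.
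\end{proof}

\begin{rk}[Global localizations]
Theorem \ref{thm:infinite} also excludes an analog for $MUP$ of the main theorem of \cite{schwede:localization}. The right adjoint to the forgetful functor from commutative global ring spectra to $E_\infty$-ring spectra produces Borel theories \cite[Section 4.5]{schwede:global}. In a Borel theory, a representation-graded class is invertible if and only if its underlying non-equivariant class is. By adjunction, the forgetful functor thus takes global localizations to ordinary localizations. So if $\mathbf X$ is an ultra-commutative monoid with connected underlying space, then no global localization of $\Sigma^\infty_+\mathbf X$ has the Thom spectrum $MUP$ as its underlying $E_\infty$-ring spectrum.
\end{rk}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $R$ be the $p$-localization of a Snaith construction. If there is an $H_\infty$-morphism $M\to R$, then $K(n)_*(R)=0$ for all $2\leq n\leq\infty$, and $R$ is $KU$-local.
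\end{theorem}
\begin{proof}
The vanishing is the combination of Theorems \ref{thm:finite} and \ref{thm:infinite}. Let $V$ be the cofiber of the Adams self-map of the mod $p$ Moore spectrum, with dual $DV$. The ring spectrum $R\sm DV\sm V$ is $K(n)$-acyclic for all $0\leq n\leq\infty$. So it is trivial by the nilpotence theorem \cite[Theorem 3]{hopkins-smith}, and hence so is its module $R\sm DV$. This means that the Adams map acts invertibly on the mod $p$ homotopy groups of $R$. By Bousfield's criterion \cite[Section 4]{bousfield}, a $p$-local spectrum with this property is $KU$-local.
\end{proof}

\section{Wilson spaces and periodic bordism}\label{sec:examples}

In this section we prove Theorem B. The two questions from the introduction are settled by the following corollary. After that we show that for $BU$, the obstruction already appears at a finite level of commutativity.

\begin{cor}\label{cor:answers}\
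\begin{enumerate}[\em (i)]
\item There is no $H_\infty$-morphism from $MU\td{2m}$ to $\mS[BU][\beta^{-1}]^\wedge_p$.
\item For $h\geq2$, there is no $H_\infty$-morphism from $MU\td{2m}$ to $R_{h-1}$. The ring spectrum $R_0$ has an $E_\infty$-orientation.
\end{enumerate}
\end{cor}
\begin{proof}
The Hurewicz image of $\beta$ is a polynomial generator of $H_*(BU)$, so (i) follows from Theorem \ref{thm:infinite}. By \cite[Theorem 1.13]{chy}, the spectrum $R_{h-1}$ is $K(n)$-acyclic if and only if $n>h$. So for $h\geq2$, Theorem \ref{thm:finite} applies. Finally, $R_0$ is $KU_{(p)}$, which has an $E_\infty$-orientation by \cite{joachim}.
\end{proof}

For a homology class $v$ of degree $2n$, we write $P_j(v)$ for the Dyer--Lashof operation $Q^{n+j}(v)$ if $p$ is odd, and for $Q^{2n+2j}(v)$ if $p=2$. If the homology is concentrated in even degrees, then the series $P_\bullet(v)=\sum_{j\geq0}P_j(v)w^j$ is multiplicative in $v$, with constant term $v^p$. An $E_{2k+1}$-morphism between $E_\infty$-ring spectra commutes with $P_j$ for $j\leq k$, see \cite[Chapter III, Section 1]{clm} and \cite[Chapter III, Section 3]{bmms}.

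Let $s_n\in H_{2n}(BU)$ be the Newton primitive. Then $s_1=\beta$ and $s_{pn}=s_n^p$, and $s_n$ is indecomposable if $n$ is prime to $p$. Kochman \cite{kochman} showed that
\begin{equation}\label{eq:kochman}
P_j(s_n)\ =\ \pm\binom{n+j-1}{n-1}\cdot s_{pn+j(p-1)}\ .
\end{equation}
For $p=2$, the two consequences of this formula that we use also appear in Lawson's work on $BP$ \cite{lawson}. The following proof is independent of the previous sections.

\begin{theorem}\label{thm:bound}
There is no $E_{2p^2+1}$-morphism from $MU$ to $\mS[BU][\beta^{-1}]^\wedge_p$.
\end{theorem}
\begin{proof}
Suppose that there is such a morphism. We identify $H_*(MU)$ with $H_*(BU)$ by the Thom isomorphism, and we let $c\in H_*(BU)[\beta^{-1}]$ be the image of $s_{p-1}$. By \eqref{eq:kochman},
\[ P_1(s_{p-1})=\pm s_{p^2-1}\ ,\quad P_{p^2-p}(s_{p-1})=\pm s_{p^2(p-1)}\ ,\quad P_{p^2}(s_{p-1})=\pm s_{p(p^2-1)}\ .\]
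Hence
\begin{equation}\label{eq:two_relations}
P_{p^2-p}(c)\ =\ \pm c^{p^2} \text{\qquad and\qquad} P_{p^2}(c)\ =\ \pm P_1(c)^p\ .
\end{equation}
The class $\Pc^1(U)/U$ is the sum of the $(p-1)$-st powers of the Chern roots, and it takes the value $\pm(p-1)$ on $s_{p-1}$. So $\Pc^1_*(c)=\pm1$, and thus $c\notin H_*(BU)$. Let $N\geq1$ be the order of the pole of $c$ along $\beta=0$.

We have $P_\bullet(\beta)=\beta^p\pm s_{2p-1}w+\cdots$, and $s_{2p-1}$ is prime to $\beta$. The coefficient of $w^j$ in $P_\bullet(\beta)^{-N}$ has a pole of order at most $p(N+j)$, and so the same bound holds for $P_j(c)$. The first relation in \eqref{eq:two_relations} gives $p^2N\leq p(N+p^2-p)$, i.e., $N\leq p$.

So we can write $c=g/\beta^p$, where $g\in H_*(BU)$ vanishes to order exactly $p-N$ along $\beta=0$. The series $P_\bullet(\beta)^{-p}$ involves only powers of $w^p$, and its coefficient of $w^{pi}$ has a pole of order exactly $p^2(i+1)$. We expand $P_\bullet(c)=P_\bullet(g)\cdot P_\bullet(\beta)^{-p}$. The coefficient $P_1(c)$ has a pole of order at most $p^2$, so $P_1(c)^p$ has a pole of order at most $p^3$. In the coefficient $P_{p^2}(c)$, the terms with $i<p$ have poles of order at most $p^3$. The term with $i=p$ has the factor $P_0(g)=g^p$, so its pole has order exactly
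\[ p^2(p+1)-p(p-N)\ =\ p^3+pN\ .\]
This exceeds $p^3$, contradicting the second relation in \eqref{eq:two_relations}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} J.\,F. Adams, {\em Infinite loop spaces}. Ann. of Math. Stud. 90, Princeton University Press, 1978.

\bibitem{ando} M. Ando, {\em Isogenies of formal group laws and power operations in the cohomology theories $E_n$}. Duke Math. J. 79 (1995).

\bibitem{abghr} M. Ando, A. Blumberg, D. Gepner, M. Hopkins, C. Rezk, {\em Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}. J. Topol. 7 (2014).

\bibitem{ahr} M. Ando, M. Hopkins, C. Rezk, {\em Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}. Preprint, 2010.

\bibitem{antolin-barthel} O. Antol\'in-Camarena, T. Barthel, {\em A simple universal property of Thom ring spectra}. J. Topol. 12 (2019).

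\bibitem{bousfield} A.\,K. Bousfield, {\em The localization of spectra with respect to homology}. Topology 18 (1979).

\bibitem{bmms} R. Bruner, J.\,P. May, J. McClure, M. Steinberger, {\em $H_\infty$ ring spectra and their applications}. Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{bsy} R. Burklund, T. Schlank, A. Yuan, {\em The chromatic Nullstellensatz}. arXiv:2207.09929.

\bibitem{carlsson} G. Carlsson, {\em Equivariant stable homotopy and Segal's Burnside ring conjecture}. Ann. of Math. 120 (1984).

\bibitem{carmeli-luecke} S. Carmeli, K. Luecke, {\em Tate-valued characteristic classes}. arXiv:2503.12134.

\bibitem{carmeli-luecke2} S. Carmeli, K. Luecke, {\em Tate-valued characteristic classes II: Applications}. arXiv:2510.01488.

\bibitem{chy} H. Chatham, J. Hahn, A. Yuan, {\em Wilson spaces, Snaith constructions, and elliptic orientations}. Invent. Math. 236 (2024); arXiv:1910.04616.

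\bibitem{clm} F. Cohen, T. Lada, J.\,P. May, {\em The homology of iterated loop spaces}. Lecture Notes in Math. 533, Springer, 1976.

\bibitem{hahn} J. Hahn, {\em On the Bousfield classes of $H_\infty$-ring spectra}. arXiv:1612.04386.

\bibitem{hahn-yuan} J. Hahn, A. Yuan, {\em Exotic multiplications on periodic complex bordism}. J. Topol. 13 (2020); arXiv:1905.00072.

\bibitem{hkr} M. Hopkins, N. Kuhn, D. Ravenel, {\em Generalized group characters and complex oriented cohomology theories}. J. Amer. Math. Soc. 13 (2000).

\bibitem{hopkins-lawson} M. Hopkins, T. Lawson, {\em Strictly commutative complex orientation theory}. Math. Z. 290 (2018).

\bibitem{hopkins-smith} M. Hopkins, J. Smith, {\em Nilpotence and stable homotopy theory II}. Ann. of Math. 148 (1998).

\bibitem{joachim} M. Joachim, {\em Higher coherences for equivariant $K$-theory}. In: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, Cambridge University Press, 2004.

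\bibitem{johnson-noel} N. Johnson, J. Noel, {\em For complex orientations preserving power operations, $p$-typicality is atypical}. Topology Appl. 157 (2010).

\bibitem{kochman} S. Kochman, {\em Homology of the classical groups over the Dyer--Lashof algebra}. Trans. Amer. Math. Soc. 185 (1973).

\bibitem{lawson} T. Lawson, {\em Secondary power operations and the Brown--Peterson spectrum at the prime 2}. Ann. of Math. 188 (2018).

\bibitem{milnor} J. Milnor, {\em The Steenrod algebra and its dual}. Ann. of Math. 67 (1958).

\bibitem{milnor-moore} J. Milnor, J. Moore, {\em On the structure of Hopf algebras}. Ann. of Math. 81 (1965).

\bibitem{nikolaus-scholze} T. Nikolaus, P. Scholze, {\em On topological cyclic homology}. Acta Math. 221 (2018).

\bibitem{quinn-zhu} R. Quinn, Q. Zhu, {\em Structured Real Snaith equivalences}. arXiv:2606.23309.

\bibitem{rezk} C. Rezk, {\em The units of a ring spectrum and a logarithmic cohomology operation}. J. Amer. Math. Soc. 19 (2006).

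\bibitem{schwede:global} S. Schwede, {\em Global homotopy theory}. New Math. Monogr. 34, Cambridge University Press, 2018.

\bibitem{schwede:localization} S. Schwede, {\em Equivariant $K$-theory as a global localization}. arXiv:2610.21675.

\bibitem{snaith79} V. Snaith, {\em Algebraic cobordism and $K$-theory}. Mem. Amer. Math. Soc. 21 (1979), no. 221.

\bibitem{snaith81} V. Snaith, {\em Localized stable homotopy of some classifying spaces}. Math. Proc. Cambridge Philos. Soc. 89 (1981).

\end{thebibliography}

\end{document}
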